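\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\der}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{pr}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[The Carleman estimate for the parabolic transmission problem]{A short proof of the Carleman estimate for the parabolic transmission problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local Carleman estimate of Francini and Vessella for parabolic operators whose anisotropic leading coefficient jumps across an interface and is Lipschitz in the parabolic metric on each side. We first estimate the traces on the interface, by extending the weight of one side to both sides and using the ordinary energy inequality. The classical integration by parts in each half-space does the rest. No factorization of the operator and no spatial partition of unity are needed.
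\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short, self-contained proof of the Carleman estimate for the parabolic transmission problem due to Francini and Vessella \cite[Theorem 2.2]{FV}. We first recall what the estimate is for and how results of this kind have been obtained.

A Carleman estimate for an operator $\LL$ bounds $e^{\tau\Phi}u$ by $e^{\tau\Phi}\LL(u)$ in $L^2$, uniformly for large $\tau$. Applied to a truncated solution, it carries smallness from the region where the weight $\Phi$ is large to the region where it is smaller. For
\[
\LL(u)=-\der_tu+\dive(ADu)
\]
with a regular matrix $A$, it is proved by integrating by parts; see \cite{FI}, \cite{Ya}, and \cite[Chapter VIII]{Ho} for the general method. If $A$ jumps across a hypersurface, the same computation can be made on either side, but it leaves integrals over the interface which in general have no sign. The difficulty is to control them.

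For isotropic coefficients this was done in \cite{DOP} under a monotonicity condition on the jump. Le Rousseau and Robbiano removed that condition by microlocal methods, for elliptic operators in \cite{LRR1} and for parabolic ones in \cite{LRR2}. Stratified media were treated with Fourier series in \cite{BDLR}, and a pointwise approach to anisotropic jumps was proposed in the preprint \cite{LZ}. Le Rousseau and Lerner \cite{LRL} settled the elliptic case with general piecewise smooth matrices by a pseudodifferential factorization; see \cite{BLR} for complex coefficients.

Piecewise Lipschitz matrices were reached in \cite{DFLVW} for elliptic operators and in \cite{FV} for parabolic ones, where a H\"older propagation of smallness across the interface is also deduced. These two proofs have the same plan. For coefficients that depend only on the normal variable, the conjugate operator is factorized by means of a square root of its tangential symbol, and the factors are studied on both sides in three ranges of frequencies. The resulting estimate loses a factor $\tau^{1/2}$ with respect to an elliptic one, so general coefficients can be frozen only on cubes of side comparable to $\tau^{-1/2}$. The local estimates, which contain fractional trace norms, are then patched by a partition of unity. The later paper \cite{FVW} also relies on this patching.

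\bigskip

Our proof estimates the traces separately, before anything else. Let the interface be $\{y=0\}$, and let the weight have normal slope $1$ above it and a small slope $\eps$ below it. At tangential frequencies much smaller than $\tau$, the conjugate operator on the upper side is close to a multiple of $(\der_y-\tau)^2$, which controls both traces by itself. At all other frequencies \emph{we use the lower weight on both sides}. This is permitted because it is the smaller of the two in $\{y>0\}$. It is smooth and has a small gradient, so the conjugate problem is a small perturbation of the transmission problem \emph{with no weight}, to which the energy inequality applies. Neither estimate loses a power of $\tau$. It is therefore enough to freeze the coefficients once, at the origin, and the characteristic roots never appear.

Several ingredients are borrowed. The form of the weight comes from \cite{LRL}, \cite{DFLVW}, \cite{FV}. Separating frequencies, and reading the low frequency traces from one side only, is done in \cite{LRR1}, \cite{LRR2}, \cite{LRL}. The energy method for transmission problems \cite[Chapter III, \S 13]{LSU}, Friedrichs' commutator bound \cite{Fr} and the computation of Section \ref{step3} are classical. Smoothing coefficients in time at a scale tied to a large parameter goes back at least to \cite{CDS}. What we have not met elsewhere is the change of weight just described. Its price is a ratio of slopes that is large and not optimized, whereas the proofs in \cite{LRL} and \cite{FV} work above an explicit threshold. That threshold is not part of the statement of \cite[Theorem 2.2]{FV}, which we prove in full.

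The theorem is stated in Section \ref{notation}. Section \ref{step1} contains the estimates for constant coefficients. In Section \ref{step2} we bound the traces, and in Section \ref{step3} we integrate by parts and conclude.

\section{Notation and statement of the theorem}\label{notation}

\subsection{Notation and norms}
Points are written $(X,y)=(x,t,y)\in\RR^{n-1}\times\RR\times\RR$. The symbols $D$ and $\dive$ refer to the space variables $(x,y)$, of which $y$ is the $n$-th. We put $Q_r=[-r,r]^{n-1}\times[-r^2,r^2]$ and denote by $H_\pm$ the characteristic function of $\RR^{n+1}_\pm=\{\pm y>0\}$. The unitary Fourier transform in $X$ is denoted by a hat, the dual variables are $(\xi,\eta)$, and
\[
d(X)=(|x|^2+|t|)^{1/2},\qquad \rho=(|\xi|^2+|\eta|)^{1/2}.
\]
For a function $g$ on $\RR^n$ and $0<s<1$ let
\begin{align*}
[g]^2_{\frac12,0}&=\int_{\RR^n}\int_{\RR^{n-1}}\frac{|g(x,t)-g(x',t)|^2}{|x-x'|^n}\,dx'dX,\\
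[g]^2_{0,s}&=\int_{\RR^n}\int_{\RR}\frac{|g(x,t)-g(x,t')|^2}{|t-t'|^{1+2s}}\,dt'dX,
\end{align*}
and $[g]_{\frac12,\frac14}=[g]_{\frac12,0}+[g]_{0,\frac14}$. By Plancherel's theorem the two integrals are constant multiples of $\int|\xi||\hat g|^2$ and $\int|\eta|^{2s}|\hat g|^2$. Hence the norms
\[
|g|_s=\|(\tau+\rho)^s\hat g\|_{L^2(\RR^n)},\qquad s\in\RR,
\]
satisfy, uniformly in $\tau\geq1$,
\begin{equation}\label{equiv}
|g|^2_{1/2}\simeq\tau\|g\|_{L^2}^2+[g]^2_{\frac12,\frac14},\qquad
|g|^2_{3/2}\simeq\tau^3\|g\|_{L^2}^2+[D_xg]^2_{\frac12,0}+[g]^2_{0,\frac34}.
\end{equation}
Note also that $\tau|g|_{1/2}$, $|D_xg|_{1/2}$ and $|\der_tg|_{-1/2}$ are all at most $|g|_{3/2}$.

Below, $f_\pm$ is the restriction of a Schwartz function to $\{\pm y\geq0\}$, and $\|f_\pm\|$ is its norm in $L^2(\RR^{n+1}_\pm)$. We define an interior norm and a trace norm by
\begin{align*}
E(f_\pm)&=\tau^2\|f_\pm\|+\tau\|Df_\pm\|+\|D^2f_\pm\|+\|\der_tf_\pm\|,\\
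T(f_\pm)&=|f_\pm(\cdot,0)|_{3/2}+|Df_\pm(\cdot,0)|_{1/2}.
\end{align*}
For $f=\sum_\pm H_\pm f_\pm$, derivatives are taken on each side separately and the norms of the two sides are added. On a half-line we have the elementary inequality
\begin{equation}\label{halfline}
\mu^{3/2}|g(0)|+\mu^{1/2}|g'(0)|\leq C\big(\mu^2\|g\|_{L^2}+\|g''\|_{L^2}\big),\qquad\mu>0,
\end{equation}
which follows by scaling from the case $\mu=1$. With $\mu=\tau+\rho$ it gives
\begin{equation}\label{trace}
T(f_\pm)\leq CE(f_\pm).
\end{equation}

\subsection{Operator, weight and interface terms}
Let $A_\pm$ be real symmetric $n\times n$ matrix functions on $\RR^{n+1}$ such that, for some $\lambda_0\in(0,1]$ and $M_0>0$,
\begin{gather}
\lambda_0|z|^2\leq A_\pm(X,y)z\cdot z\leq\lambda_0^{-1}|z|^2,\qquad z\in\RR^n,\label{ell}\\
|A_\pm(X,y)-A_\pm(X',y')|\leq M_0\big(d(X-X')^2+|y-y'|^2\big)^{1/2}.\label{lip}
\end{gather}
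For $u=\sum_\pm H_\pm u_\pm$ we set
\[
\LL(u)=\sum_\pm H_\pm\big(-\der_tu_\pm+\dive(A_\pm Du_\pm)\big)
\]
and, on $\{y=0\}$, with $\nu=-e_n$,
\[
h_0(u)=u_+-u_-,\qquad h_1(u)=(A_+Du_+-A_-Du_-)\cdot\nu .
\]
The weight is the continuous function $\Phi=\sum_\pm H_\pm\Phi_\pm$, where
\[
\Phi_\pm(x,t,y)=\frac{\alpha_\pm y}{\delta_0}+\frac{\beta y^2}{2\delta_0^2}-\frac{|x|^2}{2\delta_0}-\frac{bt^2}{2}.
\]
With $U_\pm=e^{\tau\Phi_\pm}u_\pm$, and all functions evaluated at $y=0$, the interface terms are
\begin{align*}
Y^L(u;\Phi)={}&\sum_\pm\Big\{\tau^3\|U_\pm\|^2_{L^2(\RR^n)}+\tau\|DU_\pm\|^2_{L^2(\RR^n)}+\tau^2[U_\pm]^2_{\frac12,\frac14}\\
&\qquad+[U_\pm]^2_{0,\frac34}+[\der_yU_\pm]^2_{\frac12,\frac14}+[D_xU_\pm]^2_{\frac12,0}\Big\},\\
Y^R(u;\Phi)={}&[e^{\tau\Phi}h_1(u)]^2_{\frac12,\frac14}+[e^{\tau\Phi}h_0(u)]^2_{0,\frac34}+[D_x(e^{\tau\Phi}h_0(u))]^2_{\frac12,0}\\
&+\frac{\tau^3}{\delta_0^3}\|e^{\tau\Phi}h_0(u)\|^2_{L^2(\RR^n)}+\frac{\tau}{\delta_0}\|e^{\tau\Phi}h_1(u)\|^2_{L^2(\RR^n)}.
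\end{align*}

\begin{theo}[Francini--Vessella]\label{main}
Assume \eqref{ell} and \eqref{lip}. There are positive constants $\alpha_\pm,\beta,b,\delta_0,r_0,\tau_0,C$, determined by $n,\lambda_0,M_0$, such that
\begin{multline}\label{carleman}
\sum_\pm\int_{\RR^{n+1}_\pm}\Big(\sum_{k=0}^2\tau^{3-2k}|D^ku_\pm|^2+\tau^{-1}|\der_tu_\pm|^2\Big)e^{2\tau\Phi}dXdy+Y^L(u;\Phi)\\
\leq C\Big(\int_{\RR^{n+1}}|\LL(u)|^2e^{2\tau\Phi}dXdy+Y^R(u;\Phi)\Big)
\end{multline}
for all $\tau\geq\tau_0$ and all $u=\sum_\pm H_\pm u_\pm$ with $u_\pm\in C^\infty(\RR^{n+1})$ and $\supp u\subset Q_{\delta_0/2}\times(-\delta_0r_0,\delta_0r_0)$.
\end{theo}

\subsection{Parameters and conjugate operator}
Since the coefficients are real, we may assume that $u$ is real. The proof uses a small number $\eps\in(0,1)$, fixed in Step 2, and a large number $\kappa$, fixed in Step 3. Throughout,
\[
\tau\geq\kappa\geq1/\eps .
\]
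From now on $C$, and the constants implied by $O(\cdot)$, depend only on $n,\lambda_0,M_0$. They are independent of $\eps$ and $\kappa$. Constants $C'$ may also depend on $\eps$ and $\kappa$, but not on $\tau$ or $u$. We take
\[
\alpha_+=1,\quad\alpha_-=\eps,\quad\beta=\kappa^{-1},\quad\delta_0=\kappa^{-2},\quad b=\kappa^2,\quad r_0=1,
\]
and work with $\psi=\delta_0\Phi$. Its two branches, both defined on all of $\RR^{n+1}$, are
\[
\psi_\pm=\alpha_\pm y+\tfrac12\big(\kappa y^2-|x|^2-t^2\big).
\]
Let $A^0_\pm=A_\pm(0)$. On the box $\Omega=Q_{\delta_0/2}\times[-\delta_0,\delta_0]$, which contains $\supp u$,
\begin{equation}\label{close}
|A_\pm-A_\pm^0|+|D\psi_\pm-\alpha_\pm e_n|\leq C/\kappa\leq C\eps .
\end{equation}
Set
\[
v=e^{\tau\psi}u,\qquad F=\|e^{\tau\psi}\LL(u)\|,\qquad G=|e^{\tau\psi}h_0(u)|_{3/2}+|e^{\tau\psi}h_1(u)|_{1/2}.
\]
It suffices to prove that, for large $\tau$,
\begin{equation}\label{goal}
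\tau^{-1/2}E(v)+T(v)\leq C'(F+G).
\end{equation}
Indeed, Leibniz' rule bounds $\tau^{2-k}\|e^{\tau\psi}D^ku\|$, for $k\leq2$, and $\|e^{\tau\psi}\der_tu\|$ by $C'E(v)$. Now square \eqref{goal} and replace $\tau$ by $\tau/\delta_0$, so that $\tau\psi$ becomes $\tau\Phi$. By \eqref{equiv} we then have $Y^L\leq C'T(v)^2$ and $G^2\leq C'Y^R$, and \eqref{carleman} follows.

Finally, for a symmetric matrix $A$ and a vector $p$, possibly variable, let
\[
P_{A,p}f=-\der_tf+\tr(AD^2f)-2\tau Ap\cdot Df+\tau^2(Ap\cdot p)f .
\]
If $\phi$ is either branch of $\psi$ and $f=e^{\tau\phi}u$, then
\begin{equation}\label{conj}
\big|e^{\tau\phi}\LL(u)-P_{A_\pm,D\phi}f\big|\leq C'\big(|Df|+\tau|f|\big)\quad\text{a.e. in }\RR^{n+1}_\pm,
\end{equation}
because the difference equals $(\dive A_\pm)\cdot Df+\tau(\der_t\phi-\dive(A_\pm D\phi))f$. The right-hand side of \eqref{conj} has norm at most $C'\tau^{-1}E(f)$. Remainders of this size will be absorbed at the very end.

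\section{Step 1: constant leading coefficients}\label{step1}

Let $\LL^0$ and $h_1^0$ be obtained from $\LL$ and $h_1$ by replacing $A_\pm$ with $A^0_\pm$, and let
\[
G^0(f)=|h_0(f)|_{3/2}+|h^0_1(f)|_{1/2}.
\]
Clearly $G^0(f)\leq CT(f)$. The definitions of $h_0$ and $h_1^0$ can be solved for $f_-(\cdot,0)$ and $\der_yf_-(\cdot,0)$, since $A^0_-e_n\cdot e_n\geq\lambda_0$. This gives
\begin{equation}\label{transfer}
T(f)\leq C\big(T(f_+)+G^0(f)\big).
\end{equation}
We begin with the energy inequality, which involves no weight.

\begin{lemma}\label{energy}
For every $f=\sum_\pm H_\pm f_\pm$,
\[
\sum_{k=0}^2\|\rho^{2-k}\der_y^k\hat f\|\leq C\big(\|\LL^0(f)\|+G^0(f)\big).
\]
\end{lemma}

\begin{proof}
Fix $(\xi,\eta)\neq0$. Let $g(y)$, $r(y)$, $z_0$, $z_1$ be the Fourier transforms of $f$, $\LL^0(f)$, $h_0(f)$, $h_1^0(f)$ at this frequency. With norms taken in $y$ only, put
\[
N=\rho^2\|g\|+\rho\|g'\|+\|g''\|,\qquad N_0=\|r\|+\rho^{3/2}|z_0|+\rho^{1/2}|z_1| .
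\]
Write $\nabla g=(i\xi g,g')$ and $j_\pm=A^0_\pm\nabla g_\pm(0)\cdot e_n$, so that $z_1=j_--j_+$. Multiplying $r$ by $\bar g$ and integrating by parts on each half-line, we find
\[
\sum_\pm\int_{\RR_\pm}\big(i\eta|g_\pm|^2+A^0_\pm\nabla g_\pm\cdot\overline{\nabla g_\pm}\big)dy
=-\int_\RR r\bar g\,dy+z_1\overline{g_+(0)}-j_-\overline{z_0}.
\]
On the left the first term is imaginary, and the second is real and at least $\lambda_0|\nabla g_\pm|^2$. On the right, $\rho^{3/2}|g_+(0)|+\rho^{1/2}|j_-|\leq CN$ by \eqref{halfline}. Multiplication by $\rho^2$ therefore yields
\[
\rho^4\|g\|^2+\rho^2\|g'\|^2\leq CN_0N .
\]
The equation itself gives $\|g''\|\leq C(\|r\|+\rho\|g'\|+\rho^2\|g\|)$. Hence $N^2\leq C(N_0N+N_0^2)$, and so $N\leq CN_0$. We square this and integrate in $(\xi,\eta)$.
\end{proof}

\begin{lemma}\label{model}
There is $\sigma\in(0,1)$, depending only on $n$ and $\lambda_0$, such that
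\begin{align}
E(f_+)&\leq C\|P_{A^0_+,e_n}f_+\|&&\text{if $\hat f_+=0$ for $\rho\geq2\sigma\tau$},\label{low}\\
E(f)&\leq C\big(\|\LL^0(f)\|+G^0(f)\big)&&\text{if $\hat f_\pm=0$ for $\rho\leq\sigma\tau$}.\label{high}
\end{align}
\end{lemma}

\begin{proof}
In the upper half-space,
\[
\|(\der_y-\tau)g\|^2=\|\der_yg\|^2+\tau^2\|g\|^2+\tau\int_{\RR^n}|g(X,0)|^2dX .
\]
Taking for $g$ the functions $f_+$, $\der_yf_+$ and $(\der_y-\tau)f_+$, we get
\[
N:=\tau^2\|f_+\|+\tau\|\der_yf_+\|+\|\der_y^2f_+\|\leq2\|(\der_y-\tau)^2f_+\| .
\]
Every term of $P_{A^0_+,e_n}-(A^0_+e_n\cdot e_n)(\der_y-\tau)^2$ contains a derivative in $x$ or $t$. If $\rho\leq2\sigma\tau$ on the support of $\hat f_+$, this difference applied to $f_+$ has norm at most $C\sigma N$, and $E(f_+)\leq CN$, with $C$ independent of $\sigma$. Thus \eqref{low} holds for a small $\sigma$, which we now fix. Estimate \eqref{high} follows from Lemma \ref{energy}, since $\tau\leq\rho/\sigma$ on the support of $\hat f$.
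\end{proof}

\section{Step 2: estimate of the traces for general coefficients}\label{step2}

\subsection{Frequency cut-off and an auxiliary result}
Fix $\chi\in C_0^\infty(\RR^n)$ with $0\leq\chi\leq1$, equal to $1$ for $\rho\leq\sigma$ and to $0$ for $\rho\geq2\sigma$. Define
\[
\widehat{Jg}=\chi(\xi/\tau,\eta/\tau^2)\,\hat g .
\]
The operators $J$ and $I-J$ act in $X$ only, commute with derivatives, and do not increase any of the norms $\|\cdot\|$, $|\cdot|_s$. For a function $c$ of $X$, let $\Lip c$ be its Lipschitz constant for the distance $d(X-X')$. A function given on $Q_{\delta_0/2}$ will be extended to $\RR^n$ by composing it with the nearest point projection onto this box. This preserves $\sup|c|$ and $\Lip c$.

\begin{lemma}\label{aux}
If $c$ is bounded on $\RR^n$ and $\Lip c<\infty$, then
\begin{gather}
|cg|_{1/2}\leq C\big(\sup|c|+\tau^{-1}\Lip c\big)|g|_{1/2},\label{mult}\\
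\|J(cg)-cJg\|_{L^2(\RR^n)}\leq C\tau^{-1}(\Lip c)\|g\|_{L^2(\RR^n)}.\label{comm}
\end{gather}
\end{lemma}

\begin{proof}
With $m=\sup|c|+\tau^{-1}\Lip c$ we have
\[
|(cg)(X)-(cg)(X')|\leq m|g(X)-g(X')|+2m\min\{1,\tau d(X-X')\}|g(X)| .
\]
Then \eqref{mult} follows from \eqref{equiv}, because by scaling
\[
\int_{\RR^{n-1}}\frac{\min\{1,\tau^2|x|^2\}}{|x|^n}\,dx+\int_\RR\frac{\min\{1,\tau^2|t|\}}{|t|^{3/2}}\,dt=C\tau .
\]
Next, $J$ is the convolution with $k_\tau(X)=\tau^{n+1}k(\tau x,\tau^2t)$ for a fixed Schwartz function $k$. Hence $|J(cg)-cJg|\leq(\Lip c)\,(d\,|k_\tau|)*|g|$. Since $\int d\,|k_\tau|=C\tau^{-1}$, Young's inequality gives \eqref{comm}.
\end{proof}

\subsection{The change of weight}

\begin{pr}\label{traces}
There is $\eps\in(0,1)$, depending only on $n,\lambda_0,M_0$, such that for $\tau\geq\kappa\geq1/\eps$
\[
T(v)\leq C(F+G)+C'\tau^{-1}E(v).
\]
\end{pr}

\begin{proof}
Put $w=e^{\tau\psi_-}u$ on \emph{both} sides of the interface. Then
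\[
w_-=v_-,\qquad w_+=e^{-(1-\eps)\tau y}v_+ .
\]
The factor $e^{-(1-\eps)\tau y}$ commutes with $J$ and equals $1$ at $y=0$. For $y\geq0$ its $k$-th derivative is bounded by $\tau^k$, $k\geq0$. Therefore
\begin{equation}\label{compare}
\begin{gathered}
\|e^{\tau\psi_-}\LL(u)\|\leq F,\qquad E(w)\leq CE(v),\\
E(Jw_+)\leq CE(Jv_+),\qquad T(v)\leq CT(w).
\end{gathered}
\end{equation}
We shall estimate
\[
\mathcal E=E(Jv_+)+E((I-J)w).
\]
This quantity controls the traces. Indeed $E(w_+)\leq C\mathcal E$ by \eqref{compare}, so \eqref{trace} and \eqref{transfer} give
\begin{equation}\label{one}
T(w)\leq C\big(\mathcal E+G^0(w)\big).
\end{equation}

We first freeze the coefficients in the equation. Let $(f,A,\phi,p,\Pi)$ stand for
\[
(v_+,A_+,\psi_+,e_n,J)\qquad\text{or}\qquad(w_\pm,A_\pm,\psi_-,0,I-J).
\]
In every case $|A-A^0|+|D\phi-p|\leq C\eps$ on $\Omega$, by \eqref{close} and because $\alpha_-=\eps$. Consequently
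\[
P_{A^0,p}f=P_{A,D\phi}f+\sum_{|\gamma|\leq2}c_\gamma\,\tau^{2-|\gamma|}D^\gamma f,
\]
where $|c_\gamma|\leq C\eps$ and $\Lip c_\gamma(\cdot,y)\leq C$ on $\Omega$. Since $f$ is supported in $\Omega$, we may extend the $c_\gamma$ to all $X$ as above. We apply $\Pi$, which commutes with $P_{A^0,p}$. The first term on the right is bounded by \eqref{conj} and \eqref{compare}. In the sum we move $\Pi$ past $c_\gamma$, using \eqref{comm} for each $|y|\leq\delta_0$. The result is
\[
\|P_{A^0,p}\Pi f\|\leq F+C\eps E(\Pi f)+C'\tau^{-1}E(v).
\]
Now \eqref{low} applies to $Jv_+$ and \eqref{high} applies to $(I-J)w$. Since $\LL^0=P_{A^0_\pm,0}$ on $\RR^{n+1}_\pm$ and $G^0((I-J)w)\leq G^0(w)$, we obtain
\begin{equation}\label{two}
\mathcal E\leq C\big(F+G^0(w)+\eps\mathcal E\big)+C'\tau^{-1}E(v).
\end{equation}

We next freeze the coefficients in the jumps. On $\{y=0\}$ we have $h_0(w)=e^{\tau\psi}h_0(u)$ and
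\[
h^0_1(w)=e^{\tau\psi}h_1(u)+\sum_\pm\pm\big((A^0_\pm-A_\pm)Dw_\pm+\tau w_\pm A_\pm D\psi_-\big)\cdot\nu .
\]
On $Q_{\delta_0/2}$ the coefficients $A^0_\pm-A_\pm$ and $A_\pm D\psi_-$ are bounded by $C\eps$, and their Lipschitz constants are at most $C$. As $\tau^{-1}\leq\eps$, inequality \eqref{mult} gives
\begin{equation}\label{three}
G^0(w)\leq G+C\eps T(w).
\end{equation}

Together, \eqref{one}, \eqref{two} and \eqref{three} yield
\[
\mathcal E+T(w)\leq C(F+G)+C\eps\big(\mathcal E+T(w)\big)+C'\tau^{-1}E(v).
\]
We fix $\eps$ so that $C\eps\leq1/2$, and recall that $T(v)\leq CT(w)$.
\end{proof}

\section{Step 3: Carleman estimate on each side of the interface}\label{step3}

\subsection{Integration by parts}
Now that the traces are under control, the sign of the boundary terms is irrelevant and the two sides can be treated separately. The number $\eps$ is the one just fixed.

\begin{pr}\label{interior}
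If $\kappa$ is large enough, depending only on $n,\lambda_0,M_0$, then for $\tau\geq\kappa$
\[
\tau^{3/2}\|v\|+\tau^{1/2}\|Dv\|\leq C'\big(F+T(v)+\tau^{-1}E(v)\big).
\]
\end{pr}

\begin{proof}
We work in one half-space and drop the index $\pm$. Since $A$ need not be differentiable in $t$, we replace it with its average
\[
B(x,t,y)=\tau^2\int_t^{t+\tau^{-2}}A(x,s,y)\,ds .
\]
The matrix $B$ satisfies \eqref{ell} and \eqref{lip}, and
\begin{equation}\label{average}
|B-A|\leq M_0\tau^{-1},\qquad|\der_tB|\leq M_0\tau .
\end{equation}
In particular it is Lipschitz in all the variables. Let
\[
a=A^0e_n\cdot e_n,\qquad Z=BD\psi,\qquad q=BD\psi\cdot D\psi,\qquad V=\der_t+2\tau Z\cdot D,
\]
and define
\[
Sv=\dive(BDv)+\tau^2qv,\qquad Kv=Vv+2\tau\kappa av .
\]
Then $Sv-Kv=P_{B,D\psi}v+(\dive B)\cdot Dv-2\tau\kappa av$. By \eqref{conj} and \eqref{average},
\begin{equation}\label{product}
-4\int Sv\,Kv\,dXdy\leq\|Sv-Kv\|^2\leq\big(F+C'\tau^{-1}E(v)\big)^2 .
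\end{equation}
With $\ell=BDv\cdot Dv-\tau^2qv^2$, Leibniz' rule gives, almost everywhere,
\begin{equation}\label{identity}
\begin{aligned}
-Sv\,Kv&=BDv\cdot D(Kv)-\tau^2qv\,Kv-\dive\big((Kv)BDv\big)\\
&=\mathcal Q+\tfrac12\der_t\ell+\dive\big(\tau\ell Z-(Kv)BDv\big),
\end{aligned}
\end{equation}
where
\[
\mathcal Q=\tau(2\kappa a-\dive Z)\ell+2\tau\sum_{j,k=1}^n(BDv)_j\,\der_jZ_k\,\der_kv-\tfrac12(VB)Dv\cdot Dv+\tfrac12\tau^2(Vq)v^2 .
\]

On $\Omega$, by \eqref{close} and \eqref{average}, we have $B=A^0+O(1/\kappa)$ and $D\psi=\alpha e_n+O(1/\kappa)$. Moreover $DB=O(1)$, $D^2\psi=\kappa\,e_n\otimes e_n+O(1)$ and $\der_tD\psi=0$. It follows that
\begin{gather*}
\der_jZ_k=\kappa\,\delta_{jn}B_{kn}+O(1),\qquad\dive Z=\kappa a+O(1),\qquad q=a\alpha^2+O(1/\kappa),\\
VB=O(\tau),\qquad Vq=4\tau(D^2\psi)Z\cdot Z+O(\tau)=4\tau\kappa a^2\alpha^2+O(\tau).
\end{gather*}
Substituting these into $\mathcal Q$, we find
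\[
\mathcal Q=\tau\kappa\big(a\,BDv\cdot Dv+2(BDv\cdot e_n)^2+a^2\alpha^2\tau^2v^2\big)+O\big(\tau|Dv|^2+\tau^3v^2\big).
\]
Since $a\geq\lambda_0$ and $\alpha\geq\eps$, for large $\kappa$ we have
\begin{equation}\label{positive}
\mathcal Q\geq(\kappa\lambda_0^2\eps^2-C)\big(\tau|Dv|^2+\tau^3v^2\big)\geq\tau|Dv|^2+\tau^3v^2 .
\end{equation}

We integrate \eqref{identity} over the half-space. Up to its sign, the boundary term is
\[
\int_{y=0}\big(\tau\ell Z-(Kv)BDv\big)\cdot e_n\,dX .
\]
By Plancherel's theorem and \eqref{mult}, the part containing $\der_tv$ has modulus at most
\[
|\der_tv(\cdot,0)|_{-1/2}\,|(BDv)(\cdot,0)|_{1/2}\leq CT(v)^2 .
\]
The rest of the integrand is $O(\tau|Dv|^2+\tau^3v^2)$, because $\kappa\leq\tau$, so it also contributes at most $CT(v)^2$. The proposition now follows from \eqref{product} and \eqref{positive}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
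Lemma \ref{energy}, followed by \eqref{conj} and \eqref{close}, gives
\begin{align*}
\|D^2v\|+\|\der_tv\|&\leq C\big(\|\LL^0(v)\|+T(v)\big)\\
&\leq C\kappa^{-1}\|D^2v\|+C'\big(F+T(v)+\tau\|Dv\|+\tau^2\|v\|\big).
\end{align*}
We fix $\kappa\geq1/\eps$ so large that $C\kappa^{-1}\leq1/2$ and that Proposition \ref{interior} holds. Then
\[
\tau^{-1/2}E(v)\leq C'\big(F+T(v)+\tau^{1/2}\|Dv\|+\tau^{3/2}\|v\|\big).
\]
Applying Proposition \ref{interior} and then Proposition \ref{traces}, we arrive at
\[
\tau^{-1/2}E(v)+T(v)\leq C'\big(F+G+\tau^{-1}E(v)\big).
\]
For large $\tau$ the last term is absorbed by the left-hand side, which proves \eqref{goal}. Since $\eps$ and $\kappa$ depend only on $n,\lambda_0,M_0$, so do all the constants in the theorem.
\end{proof}

\end{document}
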